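# Pairing of a Spin Liquid by Its Own Gauge Field near van Hove Singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pairing of spinons whose Fermi surface passes close to van Hove points, keeping the gauge field in both the self-energy and the Cooper kernel. Gauge fluctuations are usually regarded as pairbreaking. We show that near van Hove filling they cause pairing. Landau damping removes the gauge repulsion at a single van Hove point, while staggered flux fluctuations transfer pairs between the two points. For the Eliashberg equations we prove that at van Hove filling a $d$-wave instability occurs at every nonzero gauge coupling, with no other attraction. For the standard overdamped propagator we obtain matching upper and lower bounds on the logarithm of the weak coupling pairing scale $T_p$ as a function of chemical potential. The pairing region is a dome whose half-width scales as the power $\sqrt{2/3}$ of its height. The pairing scale lies exponentially above the estimated flux and magnetic scales.

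## I. Introduction

This paper concerns the Cooper instability of a Fermi sea of spinons coupled to a $U(1)$ gauge field on the square lattice. We ask whether the gauge field helps or hinders pairing when the Fermi level is close to a van Hove singularity. The question bears on the $d$-wave RVB picture of the cuprate pseudogap and on the stability of the uniform RVB state. Three lines of earlier work are relevant.

The first deals with smooth Fermi surfaces. Ubbens and Lee [1] found that gauge fluctuations strongly suppress pairing. Metlitski, Mross, Sachdev and Senthil [2] showed in an $\epsilon$ expansion that a short range attraction must exceed a finite threshold. Gauge exchange is attractive in some high angular momentum channels, but Refs. [3,4] find that this does not produce an instability, and the three-dimensional instability of Ref. [5] requires a finite coupling. Amperean pairing and $2p_F$ pairing have also been proposed [6]. These analyses do not cover a vanishing Fermi velocity.

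The second deals with van Hove points without a gauge field. A positive amplitude for transferring a pair between saddle points is known to favor $d$-wave pairing [7]. Soft loop current modes can supply such an amplitude [8]. Saddle points coupled to critical scalar bosons have also been studied [9], but a scalar coupling does not vanish with the velocity.

The third, and the closest to this paper, is the work of Ioffe and Millis [10]. They observed that the gauge self-energy becomes small near a van Hove point, so that one third of the $\ln^2$ divergence of the Cooper bubble survives. A residual $d$-wave attraction $g_p>0$ can then produce pairing. Their calculation of the pairing scale omits gauge exchange between the two members of a pair. It also requires the assumption that a flux instability, which they found as well, occurs at a negligible scale. Its dependence on the distance from van Hove filling is given only qualitatively.

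Here we include gauge exchange. At van Hove filling and weak gauge coupling $g$ we find

$$
\ln\frac{t}{T_p}\simeq L_0\equiv\sqrt{\frac{24\pi^2u}{g_d}},\qquad g_d=g_p+g^2t^2, \tag{1}
$$

where $t$ and $t'$ are hopping amplitudes and $u=\sqrt{t^2-4t'^2}$. The asymptotic result of Ref. [10] has $g_p$ in place of $g_d$. Pairing thus survives when the residual interaction vanishes or is moderately repulsive in the $d$-wave channel. The exponent in Eq. (1) is of order $1/g$, whereas that of the flux instability is of order $1/g^2$. We also determine the shape and the end point of the pairing dome.

These results are proved for the Eliashberg equations with a given gauge propagator. We do not claim to have solved the full gauge theory.

Section II defines the model and the equations. Section III states and proves the results and compares the competing scales. Section IV discusses their consequences and limits. The Appendix proves an inequality that controls forward scattering.

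## II. Lattice Spinon-Gauge Model

We take the band of Ref. [10],

$$
\epsilon_p=-2t(\cos p_x+\cos p_y)-4t'\cos p_x\cos p_y-4t'-\mu, \tag{2}
$$

with $-t/2<t'<0$. Its saddle points $X=(\pi,0)$ and $Y=(0,\pi)$ lie on the Fermi surface when $\mu=0$. The Hessian at either point has determinant $-4u^2$. We write $v=|\nabla\epsilon_p|$ and denote arc length on the Fermi surface by $s$.

The gauge field is the phase of the hopping amplitude. A diagonal hop carries the mean phase of the two shortest paths. A flux $\phi$ through a plaquette costs energy $\phi^2/2g^2$. Expanding to first order in the phases gives the vertex between $p'$ and $p$,

$$
j_x=2\sin\frac{p_x+p_x'}{2}\,\big[t+t'(\cos p_y+\cos p_y')\big], \tag{3}
$$

with $j_y$ obtained by exchanging $x$ and $y$.

Let $k=p-p'$ be taken in the first zone, and let $\kappa=(2\sin\frac{k_x}2,2\sin\frac{k_y}2)$. Equation (3) satisfies the Ward identity $\kappa\cdot j=\epsilon_p-\epsilon_{p'}$, so $j$ is transverse when both momenta are on the Fermi surface. The members of a Cooper pair carry opposite currents. Gauge exchange therefore gives the repulsive pair scattering amplitude

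$$
V(p,p',\Omega)=|j|^2D(k,\Omega),\qquad D=\frac1{\kappa^2/g^2+\Pi(k,\Omega)}. \tag{4}
$$

The damping term $\Pi$ is nonnegative, even in each argument, and independent of $g$. It tends to zero as $k\to(\pi,\pi)$ and $\Omega\to0$.

Between $X$ and $Y$ we have $|j|^2=8t^2$ and $\kappa^2=8$, so

$$
V(X,Y,0)=g^2t^2. \tag{5}
$$

This is the exchange of a staggered flux fluctuation. The vertex $(\vec v_p+\vec v_{p'})/2$ of Ref. [10] agrees with Eq. (3) at small $k$, but vanishes for this process.

We consider three conditions on the damping, each weaker than the one before.

**(a)** $\Pi=\Gamma|\Omega|/|\kappa|$, where $\Gamma$ is a positive continuous function of the direction of $k$ with the symmetry of the lattice. This is the standard overdamped propagator.

**(b)** $\Pi\ge\Gamma_0|\Omega|/|\kappa|$ for some $\Gamma_0>0$. This allows the enhanced damping produced by flat parts of the Fermi surface.

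**(c)** At $\mu=0$ two smooth branches of the Fermi surface cross at each saddle. The inequality in (b) is required only when $k$ joins two points of the same branch in a fixed neighborhood of a saddle.

Condition (c) is needed if the band (2) is the only source of damping. Only directions tangent to the Fermi surface are then overdamped [10]. By the mean value theorem every chord of a branch has such a direction.

The remaining interactions, including the screened scalar potential, give a continuous symmetric pair amplitude $W(p,p')$ with the symmetry of the lattice. We take $W_{11}=W(X,X)$ and $W_{12}=W(X,Y)$ to be nonnegative. The residual $d$-wave attraction $g_p=W_{12}-W_{11}$ may have either sign, and it vanishes for an on-site interaction.

The Eliashberg equations follow from the one loop self-energy and the Cooper ladder by integrating the fermion propagators across the Fermi surface. At frequency $\omega$ the divergence of the density of states is rounded where $v^2\sim t|\omega|$, so we keep the points with $v^2>t|\omega|$. The inverse fermion propagator is $i\,\mathrm{sgn}\,\omega\,(|\omega|+S)-\epsilon_p$, with

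$$
S(p,\omega)=\frac1{8\pi^2}\int_{v'^2>t|\omega|}\frac{ds'}{v'}\int_{-|\omega|}^{|\omega|}d\Omega\;V(p,p',\Omega). \tag{6}
$$

The linearized gap equation is

$$
\Phi(p,\omega)=-\int d\nu'\,\frac{V(p,p',\omega-\omega')+W(p,p')}{|\omega'|+S(p',\omega')}\,\Phi(p',\omega'). \tag{7}
$$

Here $d\nu=ds\,d\omega/(8\pi^2v)$, and the domain is $T<|\omega|<v^2/t$. As in Ref. [10], $T$ is an infrared cutoff on the frequency integral.

With $f=\Phi/(|\omega|+S)$, Eq. (7) is the stationarity condition for

$$
F[f]=\int d\nu\,(|\omega|+S)f^2+\iint d\nu\,d\nu'\,f\,(V+W)\,f'. \tag{8}
$$

The normal state is unstable if $F[f]<0$ for some bounded real $f$. Lowering $T$ only enlarges the set of trial functions. We define $T_p$ as the supremum of the unstable values of $T$, and set $T_p=0$ if there are none.

In case (a), forward scattering gives Eq. (6) the low frequency form

$$
S_0=\omega_0^{1/3}|\omega|^{2/3},\qquad \omega_0=\frac{g^4v^3}{(2\sqrt3\,\pi)^3\,\Gamma}, \tag{9}
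$$

with $\Gamma$ evaluated along the tangent at $p$. This is the self-energy used in Ref. [10], where $\Gamma=p_0/\pi$.

## III. Effect of Gauge Field Exchange on Pairing

By the weak coupling limit we mean $g\to0$ with $t$, $t'$, $\Pi$ and $W/g^2$ fixed. We assume $g_d>0$, so that $L_0\propto1/g$. Put $L=\ln(t/T)$ and $M=\ln(t/|\mu|)$. We prove two results.

**Result 1.** *Let $\mu=0$ and assume (b). Then $T_p>0$, whatever the size of $g$. In the weak coupling limit $\ln(t/T_p)\le[1+o(1)]L_0$. Under (c) both statements hold with $g_d$ replaced by $g_d'=g_p+\frac12g^2(t^2+4t'^2)$, provided $g_d'>0$.*

In particular, when $W=0$ the gauge field alone produces pairing in all three cases.

**Result 2.** *Assume (a), and take the weak coupling limit with $M/L_0\to m\in(0,\infty]$. Then*

$$
\frac{\ln(t/T_p)}{L_0}\longrightarrow
\begin{cases}
1, & m\ge1,\\[2pt]
\tfrac12\left(3m-\sqrt{3m^2-2}\right), & \sqrt{2/3}<m<1,
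\end{cases} \tag{10}
$$

*and the first instability has $d_{x^2-y^2}$ symmetry. If $m<\sqrt{2/3}$, then $T_p=0$ for all sufficiently small $g$.*

In the proofs we set $t=1$ and take $|\mu|$ small. We use a large auxiliary number $\ell\ge\min(L,3M/2)$. The positive constants $C$ and $c$ are independent of $g$, $T$, $\mu$ and $\ell$. The symbol $o(\cdot)$ refers to $\ell\to\infty$ with $g$ bounded.

### A. Spinons near the van Hove points

We first count states. Near a saddle there are smooth coordinates in which $\epsilon_p=\xi_1\xi_2-\mu$. In these coordinates $d^2p=[1+O(|\xi|)]\,d^2\xi/2u$, and $v$ is comparable to $\rho=\max|\xi_i|$.

The measure $ds/v=\delta(\epsilon_p)\,d^2p$ therefore equals $[1+O(\rho)]\,d\rho/(2u\rho)$ on each of four half-branches, with $\rho\ge|\mu|^{1/2}$. Put $y=\ln(1/v^2)$. For $0\le y_1<y_2$, each saddle contributes

$$
\int_{y_1<y<y_2}\frac{ds}v=\frac{\min(y_2,M)-\min(y_1,M)}u+O(1). \tag{11}
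$$

In particular $\int ds/v\le C\ell$ over all points with $v^2>T$. Also $v^2\ge c|\mu|$ everywhere on the Fermi surface.

We call a point of the domain *cold* if

$$
\ell^6v^3<|\omega|<v^2, \tag{12}
$$

and *hot* otherwise. Cold points have $v<\ell^{-6}$. They form two sets, $\mathcal C_X$ and $\mathcal C_Y$, which shrink to the saddle points and to zero frequency as $\ell$ grows. On these sets $l=\ln(1/|\omega|)$ is at most $\ell+C$.

Condition (12) reads $\frac23l+4\ln\ell<y<l$. By Eq. (11), the Cooper bubble of one cold set is

$$
B\equiv\int_{\mathcal C_X}\frac{d\nu}{|\omega|}=\frac{A(L,M)}{4\pi^2u}+O(\ell\ln\ell), \tag{13}
$$

where $A=\int_0^L[\min(l,M)-\min(\frac23l,M)]\,dl$. Explicitly,

$$
A=\begin{cases}
L^2/6, & L\le M,\\
M^2/4-\frac13\left(\frac32M-L\right)^2, & M\le L\le\frac32M,\\
M^2/4, & L\ge\frac32M.
\end{cases} \tag{14}
$$

We next show that long wavelength gauge fluctuations have little effect on cold spinons. For positive numbers $a+b\ge a^{1/3}b^{2/3}$. Condition (b) therefore gives

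$$
D\le g^2/\kappa^2,\qquad D\le g^{2/3}(\Gamma_0|\Omega|)^{-2/3}. \tag{15}
$$

Since $j=\vec v_p$ at $p'=p$, we have $|j|^2\le2v^2+C\kappa^2$. Thus $V\le Cg^{2/3}v^2|\Omega|^{-2/3}+Cg^2$. At a cold point $v^2\le\ell^{-4}|\omega|^{2/3}$, and Eq. (6) gives

$$
S\le C\,(g^2\ell+g^{2/3}\ell^{-3})\,|\omega|. \tag{16}
$$

For two cold points at the same saddle, $|j|\le C(v+v')$. Hence

$$
V\le Cg^{2/3}\ell^{-4}\,\frac{|\omega|^{2/3}+|\omega'|^{2/3}}{|\omega-\omega'|^{2/3}}.
$$

The last fraction is bounded outside $\frac12<\omega'/\omega<2$ and integrable inside that range. Its integral with $d\omega'/|\omega'|$ over the cold frequencies is thus at most $C\ell$. The integral over $ds'/v'$ gives another factor $C\ell$, so

$$
\int_{\mathcal C_X}\frac{d\nu'\,V}{|\omega'|}\le Cg^{2/3}\ell^{-2}.
$$

Using $2|ff'|\le f^2|\omega/\omega'|+f'^2|\omega'/\omega|$, we obtain

$$
\iint_{\mathcal C_X\times\mathcal C_X}d\nu\,d\nu'\,|f|\,V\,|f'|\le Cg^{2/3}\ell^{-2}\int_{\mathcal C_X}d\nu\,|\omega|f^2. \tag{17}
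$$

The same bound holds at $Y$. The gauge repulsion within one saddle is therefore negligible. Physically, a gauge mode with $k\sim v$ relaxes at a rate proportional to $v^3$, which is too slow to follow a cold spinon.

Damping has no such effect at $k=(\pi,\pi)$. Let $f$ be supported on the cold sets, and put $n_{X,Y}=\int_{\mathcal C_{X,Y}}f\,d\nu$ and $\|f\|_1=\int|f|\,d\nu$. By continuity and Eq. (5), the terms of $F$ that contain $W$, or contain $V$ between different saddles, add up to

$$
\tfrac12(W_{11}+W_{12}+g^2)(n_X+n_Y)^2-\tfrac12g_d(n_X-n_Y)^2+o(g^2)\,\|f\|_1^2. \tag{18}
$$

### B. Pairing instability

Choose $f=1/|\omega|$ on $\mathcal C_X$, $f=-1/|\omega|$ on $\mathcal C_Y$, and $f=0$ elsewhere. This is an even frequency $d_{x^2-y^2}$ function with $n_X=-n_Y=B$. Equations (16)–(18) give

$$
F\le2B\,\big\{1+Cg^2\ell+o(1)-[g_d+o(g^2)]\,B\big\}. \tag{19}
$$

First fix $g$, and put $\mu=0$ and $\ell=L$. Then $B\simeq L^2/24\pi^2u$ grows faster than the self-energy term $Cg^2L$. Hence $F<0$ for large $L$, and $T_p>0$.

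In the weak coupling limit take $\ell=2L_0$, so that $g^2\ell\to0$. By Eq. (13),

$$
g_dB=\frac{6A(L,M)}{L_0^2}+o(1). \tag{20}
$$

The normal state is unstable whenever $6A/L_0^2$ tends to a limit greater than one. At $\mu=0$ this holds for $L=(1+\varepsilon)L_0$ with any small $\varepsilon>0$. This proves Result 1 in case (b).

In case (c) we need a separate bound for points on different branches. The Hessian at $X$ is $H=\mathrm{diag}[-2(t+2t'),\,2(t-2t')]$. The unit tangents $e_\pm\propto(\sqrt{t-2t'},\pm\sqrt{t+2t'})$ of the two branches obey $He_\pm=\pm2u\,\hat z\times e_\pm$. For $p-X\simeq re_+$ and $p'-X\simeq r'e_-$ we have $|k|\ge c\max(|r|,|r'|)$ and

$$
j=\tfrac12H(re_++r'e_-)+O(k^2)=u\,\hat z\times k+O(k^2).
$$

Thus, even without damping,

$$
V\le g^2u^2\,[1+O(|k|)]. \tag{21}
$$

When $p$ is cold and $p'$ lies outside the neighborhood specified in (c), $\kappa$ is bounded away from zero and $V\le Cg^2$. Equation (16) therefore still holds. Equation (17) holds for pairs of points on the same branch.

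By mirror symmetry each branch carries half of $B$. Pairs on different branches then add at most $[1+o(1)]g^2u^2B^2/2$ to $F$ at each saddle. This replaces $g_d$ in Eq. (19) by $g_d-g^2u^2/2=g_d'$, and completes the proof of Result 1.

### C. Stability above the pairing scale

We now assume (a), take $\ell=2L_0$, and show that no trial function does better to leading order. The difficulty lies in the hot region. There the gauge kernel is as large as the self-energy however small $g$ is, and it is attractive for functions that oscillate along the Fermi surface.

We separate forward scattering from the rest. Parametrize each component of the Fermi surface, with the saddle points removed, by $x=\int ds/v$. Fix a small number $\delta$. Choose functions $\theta_i(x)\ge0$, supported on intervals of length at most $\delta$, such that

$$
\sum_i\theta_i^2=1,\qquad \sum_i[\theta_i(x)-\theta_i(x')]^2\le C(x-x')^2/\delta^2.
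$$

Then

$$
V=\sum_i\theta_iV\theta_i'+R,\qquad R=\tfrac12V\sum_i(\theta_i-\theta_i')^2. \tag{22}
$$

Clearly $0\le R\le V$. We also have $R\le Cg^2/\delta^2$. To see this, note that $V\le Cg^2(1+v^2/k^2)$, which suffices if $|k|\ge cv$. In a disc of radius $cv$ around $p$, with $c$ small, the velocity is nearly constant and the Fermi surface is a single arc. Inside this disc $|x-x'|\le C|k|/v$, which cancels the factor $v^2/k^2$.

Along the Fermi surface $|d\vec v/dx|\le Cv$. On the support of one $\theta_i$, the vector $\vec v$ is therefore constant to relative accuracy $C\delta$. To the same accuracy $|j|^2=vv'$, $|\kappa|=|s-s'|$, and $k$ has a fixed direction up to sign. Hence on this support

$$
V=[1+O(\eta)]\,\frac{vv'}{(s-s')^2/g^2+\Gamma_i|\Omega|/|s-s'|}, \tag{23}
$$

where $\Gamma_i$ is a constant. The error $\eta$ tends to zero with $\delta$, uniformly in $i$, $\mu$ and $g$.

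The factor $vv'$ cancels against the measure, leaving a translation invariant kernel. Apply Eq. (A1) of the Appendix to $h=\theta_if$, and use Eq. (A2) for the error term. Summing over $i$ gives, for a sufficiently small fixed $\delta$,

$$
\sum_i\iint d\nu\,d\nu'\,(\theta_if)\,V\,(\theta_if)'\ge-0.94\int d\nu\,S_0f^2. \tag{24}
$$

With $E=|\omega|+S-0.94\,S_0$ we obtain

$$
F\ge\mathcal E+\iint d\nu\,d\nu'\,f\,(R+W)\,f',\qquad \mathcal E=\int d\nu\,Ef^2. \tag{25}
$$

We claim that $E\ge0.03(|\omega|+S_0)$ for small $g$. For $|\omega|\ge\omega_0$ this follows from $S\ge0$ and $S_0\le|\omega|$.

For $|\omega|<\omega_0$, keep only the range $|x'-x|<\delta/2$ in Eq. (6). There $v'^2>|\omega|$, and the estimate (23) applies. Integrating its right side over all $s'$ would give $[1+O(\eta)]S_0$. The omitted tail, where $|s-s'|>c\delta v$, has relative weight at most

$$
\frac{C(g^2|\omega|)^{1/3}}{\delta v}\le \frac{Cg^2}{\delta}.
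$$

Thus $S\ge0.98\,S_0$ if first $\delta$ and then $g$ are taken small, and the claim follows. At cold points $S_0\le C\ell^{-2}|\omega|$, so there we have the stronger bound $E\ge[1-o(1)]|\omega|$.

The hot states have a small Cooper bubble:

$$
\int_{\rm hot}\frac{d\nu}E\le C\int\frac{ds}v\int_0^{\ell^6v^3}\frac{d\omega}{\omega+\omega_0^{1/3}\omega^{2/3}}\le C\ell\ln\ell. \tag{26}
$$

Here the frequency integral equals $3\ln(1+\ell^2v/\omega_0^{1/3})$, and we used $g\propto1/\ell$.

Split $f$ into cold and hot parts $f_c$ and $f_h$. The Cauchy–Schwarz inequality gives

$$
\|f_c\|_1^2\le[2+o(1)]B\mathcal E\le C\ell^2\mathcal E,\qquad \|f_h\|_1^2\le C\ell\ln\ell\;\mathcal E.
$$

Since $\delta$ is now fixed, $|R+W|\le Cg^2\le C\ell^{-2}$. The terms of the double integral in Eq. (25) that involve $f_h$ are therefore bounded in modulus by $C(\ln\ell/\ell)^{1/2}\mathcal E$.

It remains to consider two cold points. At the same saddle $0\le R\le V$, so Eq. (17) applies to $R$. At different saddles $R=V$. These terms and the $W$ terms are given by Eq. (18), whose first term is nonnegative and whose last term is $o(1)\mathcal E$. Finally $|n_X-n_Y|\le\|f_c\|_1$. Collecting the estimates,

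$$
F\ge[1-o(1)]\,\mathcal E-\tfrac12g_d(n_X-n_Y)^2\ge[1-g_dB-o(1)]\,\mathcal E. \tag{27}
$$

This holds uniformly in $f$, $T$ and $\mu$ as long as $\min(L,3M/2)\le2L_0$.

Equations (19), (20) and (27) locate the instability at $A(L,M)=L_0^2/6$. Solving this with Eq. (14) gives Eq. (10). The solution satisfies $L\le\sqrt{3/2}\,L_0$, so it lies within the allowed range.

If $m<\sqrt{2/3}$, then for every $T>0$ we have $6A/L_0^2\le3M^2/2L_0^2$, which tends to $3m^2/2<1$. Hence $F\ge0$ for all $T$, and $T_p=0$.

The difference $n_X-n_Y$ vanishes in every symmetry sector except the even frequency $d_{x^2-y^2}$ sector. By the first inequality in Eq. (27), all other sectors remain stable throughout the range considered. This completes the proof of Result 2.

### D. Flux and antiferromagnetic instabilities

We compare $T_p$ with the leading logarithm estimates of Ref. [10]. Orbital paramagnetism lowers the gauge stiffness by an amount proportional to $L$, which gives $\ln(t/T_{flux})\propto1/g^2$. For $t'\ne0$ the antiferromagnetic bubble also contains only one logarithm at low energy. Couplings of order $g^2$ then give $\ln(t/T_{AF})$ of order $1/g^2$ or larger.

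In contrast, $\ln(t/T_p)$ is at most of order $1/g$. This holds at van Hove filling under the hypotheses of Result 1, and across the dome under those of Result 2. At weak coupling, pairing therefore comes first.

At the pairing scale the static fermion correction to the stiffness has relative size $g^2L=O(g)$. Our weak coupling proofs are unchanged if $D$ is multiplied by an even factor tending uniformly to one, because they use $D$ only through bounds and comparisons up to such factors. A correction of this size does not affect Eq. (10).

## IV. Conclusion

We have shown that, within the Eliashberg equations, the gauge field pairs a spin liquid at van Hove filling. Damping is essential to this conclusion. Without it the repulsion between different branches at one saddle would be $g^2u^2$, close to the transfer amplitude $g^2t^2$ for small $t'$, and the repulsion along a branch would diverge. Overdamped fluctuations are too slow to act on the spinons that produce the $\ln^2$ divergence, while the staggered fluctuations act at full strength.

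Result 2 also connects van Hove pairing with the stability of a smooth Fermi surface. At weak coupling the threshold attraction is

$$
g_d^{\,c}\simeq\frac{16\pi^2u}{\ln^2(t/|\mu|)}. \tag{28}
$$

It is positive away from van Hove filling, in agreement with Ref. [2], and vanishes as that filling is approached. Equivalently, the dome ends at

$$
\frac{|\mu_c|}t=\left(\frac{T_p(\mu=0)}t\right)^{\sqrt{2/3}+o(1)}. \tag{29}
$$

The exponent does not depend on $t'$, $\Gamma$ or $W$. The dome is much wider than it is high. This makes quantitative the expectation of Ref. [10] that pairing begins before the Fermi level reaches the singularity.

The results have three limits. First, Eqs. (6) and (7) omit the momentum dependence normal to the Fermi surface, the renormalization of the band, and diagrams outside the ladder. Corrections to the Eliashberg equations are not small for hot fermions, even with many flavors [11]. Our trial function vanishes on those states, but the stability bound does depend on their treatment.

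Second, Eq. (10) is established only for the standard propagator (a). For the strongly anisotropic damping produced by the band (2) alone, we have proved the instability and a lower bound on $T_p$, but no matching upper bound.

Third, $T_p$ is the scale at which the zero temperature ladder diverges. We have not treated thermal fluctuations, pairs with nonzero total momentum, or the spectrum of the paired state.

## Appendix A: Stability of a Single Patch

For real $k$ and constant $\Gamma$, define

$$
D_0(k,\Omega)=\frac1{k^2/g^2+\Gamma|\Omega|/|k|},\qquad \sigma(\omega)=\int dk\int_{-|\omega|}^{|\omega|}d\Omega\,D_0 .
$$

Then $S_0=v\sigma/8\pi^2$. Write $\langle h,D_0h\rangle$ for the quadratic form with kernel $D_0(s-s',\omega-\omega')$ and measure $ds\,d\omega$. We prove that every bounded real $h(s,\omega)$ with compact support satisfies

$$
\langle h,D_0h\rangle\ge-0.92\int ds\,d\omega\,\sigma h^2, \tag{A1}
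$$

$$
\langle|h|,D_0|h|\rangle\le C\int ds\,d\omega\,\sigma h^2. \tag{A2}
$$

The constant in Eq. (A1) is less than one, so the self-energy outweighs the attractive part of forward scattering in every channel. The same competition is studied by renormalization group methods in Ref. [4].

By rescaling the frequency and dividing by a common factor, we may take $D_0=|k|/(|k|^3+|\Omega|)$. Then

$$
\int dk\,D_0=\frac{4\pi}{3\sqrt3}\,|\Omega|^{-1/3},\qquad \sigma=\frac{4\pi}{\sqrt3}\,|\omega|^{2/3}.
$$

Equation (A2) follows from $2|hh'|\le h^2|\omega/\omega'|^{5/6}+h'^2|\omega'/\omega|^{5/6}$ and the convergent integral

$$
\int d\omega'\,|\omega-\omega'|^{-1/3}|\omega'|^{-5/6}=C|\omega|^{-1/6}.
$$

To prove Eq. (A1), put $a=3\sqrt3/4$ and write

$$
D_0=\frac1{k^2+a^2|\Omega|^{2/3}}+|\Omega|^{-2/3}\,b\!\left(\frac{|k|}{|\Omega|^{1/3}}\right),\qquad b(y)=\frac{a^2y-1}{(1+y^3)(y^2+a^2)}. \tag{A3}
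$$

This value of $a$ makes $\int_0^\infty b\,dy=0$.

The first term equals $\int_0^\infty d\lambda\,e^{-\lambda k^2}e^{-\lambda a^2|\Omega|^{2/3}}$. Both exponentials are characteristic functions of symmetric stable distributions, so their Fourier transforms are nonnegative. This term gives a nonnegative quadratic form.

In the second term we Fourier transform in $s$, with conjugate variable $\xi$. For each $\xi$ the frequency kernel is $|\Omega|^{-1/3}\psi(|\xi||\Omega|^{1/3})$, where $\psi(z)=2\int_0^\infty b(y)\cos yz\,dy$. Divide this kernel by $[\sigma(\omega)\sigma(\omega')]^{1/2}$. It suffices to show that the Hilbert–Schmidt norm $\mathcal N$ of the result is less than $0.92$.

We use

$$
\int d\omega\,|\omega|^{-2/3}|\omega-\Omega|^{-2/3}=3\beta\,|\Omega|^{-1/3},
$$

where $\beta<5.3$ is Euler's beta function at $(\frac13,\frac13)$. For every $\xi\neq0$ this gives

$$
\mathcal N^2=\frac{27\beta}{8\pi^2}\int_0^\infty\psi^2\,\frac{dz}z .
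$$

Let $P(y)=\int_0^yb$. Since $P(0)=P(\infty)=0$, integration by parts gives $\psi(z)/z=2\int_0^\infty P(y)\sin yz\,dy$. The Cauchy–Schwarz inequality and Plancherel's theorem then yield

$$
\mathcal N^2\le\frac{27\beta}{4\pi}\left(\int_0^\infty b^2dy\int_0^\infty P^2dy\right)^{1/2}. \tag{A4}
$$

The function $b$ changes sign once, at $y_0=1/a^2=16/27$. Below $y_0$ we have $0\le-b\le y_0-y$. Consequently

$$
\int_0^{y_0}b^2dy\le\frac{y_0^3}3<0.07,\qquad \max|P|=\int_{y_0}^\infty b\,dy\le\frac{y_0^2}2<0.176.
$$

Above $y_0$ we use $1+y^3\ge1.88\,y$, $y^2+a^2\ge2ay$, and $(y-y_0)/y^2\le a^2/4$. These give $b\le a^3/15.04<0.15$. In this range also $b\le a^2/y^4$, so $|P|\le9/(16y^3)$. Splitting the integral of $P^2$ at $y=1.5$, we find

$$
\int_0^\infty b^2dy<0.07+0.15\times0.176<0.1,
$$

$$
\int_0^\infty P^2dy<1.5\,(0.176)^2+\frac{(9/16)^2}{5\,(1.5)^5}<0.055.
$$

Equation (A4) now gives $\mathcal N^2<0.845<(0.92)^2$, which proves Eq. (A1).

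## References

[1] M. U. Ubbens and P. A. Lee, Phys. Rev. B **49**, 6853 (1994); **50**, 438 (1994).

[2] M. A. Metlitski, D. F. Mross, S. Sachdev and T. Senthil, Phys. Rev. B **91**, 115111 (2015).

[3] T. Schäfer, *The Kohn-Luttinger effect in gauge theories*, arXiv:hep-ph/0606026.

[4] S. Kukreja, D. M. Willerton and S.-S. Lee, *Classification of non-Fermi liquids and universal superconducting fluctuations*, arXiv:2601.21047.

[5] S. B. Chung, I. Mandal, S. Raghu and S. Chakravarty, Phys. Rev. B **88**, 045127 (2013).

[6] S.-S. Lee, P. A. Lee and T. Senthil, Phys. Rev. Lett. **98**, 067006 (2007); V. Galitski and Y. B. Kim, arXiv:0707.4031.

[7] H. J. Schulz, Europhys. Lett. **4**, 609 (1987); I. E. Dzyaloshinskii, Sov. Phys. JETP **66**, 848 (1987); N. Furukawa, T. M. Rice and M. Salmhofer, Phys. Rev. Lett. **81**, 3195 (1998).

[8] D. J. Schultz et al., *Superconductivity in kagome metals due to soft loop-current fluctuations*, arXiv:2507.16892.

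[9] Y.-H. Xing and W.-M. Liu, *Non-Fermi-liquid/marginal-Fermi-liquid signatures induced by van Hove singularity*, arXiv:2401.10707.

[10] L. B. Ioffe and A. J. Millis, *Effect of van Hove singularities on a spin liquid*, arXiv:cond-mat/9511054.

[11] S.-S. Lee, Phys. Rev. B **80**, 165102 (2009).
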